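\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newcommand{\bb}{\mathbb}
\newcommand{\cal}{\mathcal}
\newcommand{\fr}{\mathfrak}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\title[Unbounded multiplicities for derived functor modules]{Unbounded multiplicities in branching laws for derived functor modules of symmetric type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kobayashi conjectured that a derived functor module $A_{\fr q}(\lambda)$ with $\fr q$ of symmetric type and $\lambda$ sufficiently regular has a multiplicity-free restriction to every symmetric subgroup. We show that the conjecture fails for all $\lambda$ in the good range, for absolutely simple groups of types $A$, $B$, $C$, $D$ and $E_7$, and with multiplicities that grow exponentially with the rank. This follows from branching laws which identify the restrictions with Plancherel formulas for pseudo-Riemannian symmetric spaces. The same laws give new cases in which the conjecture holds.
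\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear reductive Lie group with Cartan involution $\theta$, maximal compact subgroup $K=G^\theta$ and Cartan decomposition $\fr g=\fr k+\fr p$. Let $\fr q=\fr l_{\bb C}+\fr u$ be a $\theta$-stable parabolic subalgebra of $\fr g_{\bb C}$ and put $L=N_G(\fr q)$. For a unitary character $\lambda$ of $L$ in the good range, Zuckerman's module $A_{\fr q}(\lambda)$ is the Harish-Chandra module of an irreducible unitary representation $\overline{A_{\fr q}(\lambda)}$ of $G$.

\begin{de}
The parabolic subalgebra $\fr q$ is of {\it symmetric type} if $(\fr g,\fr l)$ is a symmetric pair.
\end{de}

\begin{de}
Let $\pi\simeq\int^\oplus\tau^{\oplus m(\tau)}d\mu(\tau)$ be the irreducible decomposition of a unitary representation of a reductive group. We write $\mathbf m(\pi)$ for the essential supremum of $m$, and call $\pi$ {\it multiplicity-free} if $\mathbf m(\pi)=1$.
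\end{de}

\begin{conj}[{\cite[Conjecture 4.2]{Kob11}}]\label{conj}
Let $(G,G')$ be a reductive symmetric pair and let $\fr q$ be of symmetric type. Then $\overline{A_{\fr q}(\lambda)}|_{G'}$ is multiplicity-free for sufficiently regular $\lambda$.
\end{conj}

The conjecture concerns both the discrete and the continuous spectrum \cite[Remark 4.9]{Kob11}. It is known for compact $G$ and for highest weight modules of scalar type \cite{Kob08}, and for several families of representations of $O(p,q)$ and $GL(2n,\bb C)$, see \cite[\S4]{Kob11}. Kitagawa \cite{Kit} proved the companion conjecture, which implies that the multiplicities in each of these restrictions are bounded. Kobayashi \cite[Proposition 2.4, Example 4.8]{Kob11} also observed that some branching laws are equivalent to Plancherel formulas for symmetric spaces.

One classical result should be mentioned at the outset. The principal series of $SL(2,\bb C)$ contains the continuous series of $SL(2,\bb R)$ twice \cite{Muk}, which conflicts with a literal reading of Conjecture~\ref{conj} for complex groups. This factor $2$ disappears when $SL(2,\bb R)$ is replaced by its normalizer. It leaves open whether the conjecture holds for absolutely simple groups, or holds in general up to a small factor coming from connected components. We show that neither is the case.

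Our starting point is the work of M\"ollers and Oshima \cite{MO}. They use that the minimal holomorphic representation of $\fr{su}(p,q)$ is both a theta lift of a character of $U(1)$ and a module $A_{\fr q}(\lambda)$ with $\fr u$ abelian. Seesaw pairs then reduce its branching laws to branching for compact groups. Where no dual pair is available, they identify modules by comparing $K$-types with the Blattner formula. We apply both methods to modules without a highest weight. The compact group $U(1)$ is replaced by $U(a,b)$, and its non-compactness produces the multiplicities.

\subsection{Unitary groups}
Let $G=U(p,q)$ and $L=U(a,b)\times U(p-a,q-b)$. In a stable range we show that the restriction of $\overline{A_{\fr q}(\lambda)}$ to a symmetric subgroup is the theta lift of the Plancherel formula for a line bundle over a symmetric space $H_2/U(a,b)$ (Theorem~\ref{thm:seesaw}). There is a similar law for tensor squares. For the pair $(U(m,m),GL(m,\bb C))$ we obtain the branching law for every $\fr q$ of symmetric type and every good $\lambda$ (Theorem~\ref{thm:levi}).

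\subsection{Groups of tube type}
Let $G$ be the conformal group of a simple Euclidean Jordan algebra of rank $r$, other than $Sp(r,\bb R)$ with $r$ odd, and let $G'$ be the Levi factor of the Siegel parabolic subgroup. For each signature $(a,b)$ with $a+b=r$ there is a parabolic subalgebra $\fr q$ of symmetric type. We prove that, up to a sign character,
\[\overline{A_{\fr q}(\lambda)}|_{G'}\simeq L^2(\Omega_{a,b}),\]
where $\Omega_{a,b}$ is the set of elements of signature $(a,b)$ (Theorem~\ref{thm:tube}). For $ab=0$ this goes back to Rossi--Vergne \cite{RV}. The analogous result for degenerate principal series on the unitary axis, which lies outside the good range, is due to Kashiwara--Vergne \cite{KV1}.

\subsection{Kobayashi's conjecture}
In Section~\ref{sec:mult} we compute the multiplicities. For the pair $(U(m,m),GL(m,\bb C))$ with $a+b\le m$, and for the groups of tube type, we find
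\[\mathbf m\bigl(\overline{A_{\fr q}(\lambda)}|_{G'}\bigr)=\binom{a+b}{a}\qquad\text{for every good }\lambda.\]
Thus Conjecture~\ref{conj} is false, and it cannot be repaired by replacing $1$ with another constant. It also fails for tensor squares. On the other hand, it holds in the stable range for $G'=U(p_1,q_1)\times U(p_2,q_2)$.

\section{Preliminaries}

We fix notation for the two families. In each of them $\fr q$ is the parabolic subalgebra defined by a weight $\zeta$ of a compact Cartan subalgebra, and we put
\[\pi_{a,b}(t):=\overline{A_{\fr q}(t\zeta)},\qquad t\in\bb Z_{\ge0}.\]
Up to twisting by characters of $G$, the $t\zeta$ are all the characters of $L$ in the good range.

\begin{set}\label{set:U}
Let $G=U(p,q)$, $0\le a\le p$, $0\le b\le q$ and $n:=a+b$ with $0<n<p+q$. Put
\[\zeta=(1^a,0^{p-a};1^b,0^{q-b}),\]
where exponents denote repetition. Then $L=U(a,b)\times U(p-a,q-b)$. Every proper $\fr q$ of symmetric type is $K$-conjugate to one of these. Passing to the contragredient replaces $(a,b)$ by $(p-a,q-b)$, up to a character. Hence there is no loss in assuming $2n\le p+q$.
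\end{set}

\begin{set}\label{set:tube}
Let $V$ be a simple Euclidean Jordan algebra of rank $r\ge2$, with Peirce constant $d$, unit $e$, determinant $\Delta$ and Jordan frame $c_1,\dots,c_r$ (see \cite{FK}). Then $2\dim V/r=2+d(r-1)$. For $a+b=r$ let $\Omega_{a,b}$ be the set of elements with $a$ positive and $b$ negative eigenvalues.

Let $\fr g$ be the conformal Lie algebra of $V$, and let $G$ be the corresponding real form of the simply connected complex group. It has a maximal parabolic subgroup $P=G'N$ with $N\simeq V$. The Levi factor $G'$ is the full fixed point group of an involution of $G$. Its open orbits in $V$ are the $\Omega_{a,b}$, and these are symmetric spaces. There is an algebraic character $\chi:G'\to\bb R^\times$ with $\Delta(gx)=\chi(g)^2\Delta(x)$.

Let $\gamma_1>\dots>\gamma_r$ be the strongly orthogonal non-compact roots attached to the frame. We write $\kappa=(\kappa_1,\dots,\kappa_r)$ for the weight $\frac12\sum\kappa_j\gamma_j$ and put $\zeta=(1^a,(-1)^b)$. Then $\fr q$ is of symmetric type. The cases are listed in Table~\ref{tab:tube}.
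\end{set}

\begin{table}[h]
\begin{tabular}{ccccc}
\hline
$\fr g$&$\fr g'$&$\fr l$ (for $ab\ne0$)&rank&$d$\\
\hline
$\fr{sp}(r,\bb R)$&$\fr{gl}(r,\bb R)$&$\fr u(a,b)$&$r$&$1$\\
$\fr{su}(r,r)$&$\fr{sl}(r,\bb C)\oplus\bb R$&$\fr s(\fr u(a,b)\oplus\fr u(b,a))$&$r$&$2$\\
$\fr{so}^*(4r)$&$\fr{gl}(r,\bb H)$&$\fr u(2a,2b)$&$r$&$4$\\
$\fr{so}(2,m)$&$\fr{so}(1,m-1)\oplus\bb R$&$\fr{so}(2,m-2)\oplus\fr{so}(2)$&$2$&$m-2$\\
$\fr e_{7(-25)}$&$\fr e_{6(-26)}\oplus\bb R$&$\fr e_{6(-14)}\oplus\fr{so}(2)$&$3$&$8$\\
\hline
\end{tabular}
\medskip
\caption{Groups of tube type}\label{tab:tube}
\end{table}

\section{Branching laws}

\subsection{Unitary groups in the stable range}
We use Setting~\ref{set:U}. In the first five rows of Table~\ref{tab:seesaw} put $H_1=U(a,b)$ and $\pi=\pi_{a,b}(t)$. In the last row put $H_1=U(a,b)^2$ and $\pi=\pi_{a,b}(t)\boxtimes\pi_{a,b}(t)$. In each row $(G,H_1)$ and $(G',H_2)$ are dual pairs in the same symplectic group, with $G'\subset G$ and $H_1\subset H_2$.

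A tilde denotes the preimage in the metaplectic group. Let $\eta_t$ be the character of $\wt H_1$ given by $\det^{t+(p+q)/2}$ on each factor. For a genuine irreducible unitary representation $\rho$ of $\wt H_2$, let $\Theta(\rho)$ be its unitary theta lift to $\wt G'$ (see Theorem~\ref{thm:Li}).

\begin{table}[h]
\begin{tabular}{cccc}
\hline
$G$&$G'$&$H_2$&range\\
\hline
$U(p,q)$&$U(p_1,q_1)\times U(p_2,q_2)$&$U(a,b)^2$&$n\le p_1,q_1,p_2,q_2$\\
$U(p,q)$&$O(p,q)$&$Sp(n,\bb R)$&$2n\le p,q$ and $4n<p+q$\\
$U(p,q)$&$Sp(\frac p2,\frac q2)$&$O^*(2n)$&$2n\le p,q$\\
$U(p,p)$&$Sp(p,\bb R)$&$O(2a,2b)$&$2n\le p$\\
$U(p,p)$&$O^*(2p)$&$Sp(a,b)$&$2n\le p$\\
$U(p,q)^2$&$\operatorname{diag}U(p,q)$&$U(2a,2b)$&$2n\le p,q$\\
\hline
\end{tabular}
\medskip
\caption{Seesaw pairs}\label{tab:seesaw}
\end{table}

\begin{thm}\label{thm:seesaw}
In each case of Table~\ref{tab:seesaw} write
$L^2(\wt H_2/\wt H_1,\eta_t)\simeq\int^\oplus\rho^{\oplus m(\rho)}d\mu(\rho)$. Then, up to twisting by a unitary character,
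\[\pi|_{G'}\simeq\int^\oplus\Theta(\rho)^{\oplus m(\rho)}d\mu(\rho).\]
The $\Theta(\rho)$ are irreducible and pairwise inequivalent. In particular, the two decompositions have the same multiplicities.
\end{thm}

\subsection{$(G,G')=(U(m,m),GL(m,\bb C))$}
Let $P_{n,m-n}\subset GL(m,\bb C)$ be the parabolic subgroup with Levi factor $GL(n,\bb C)\times GL(m-n,\bb C)$.

\begin{thm}\label{thm:levi}
In Setting~\ref{set:U} let $p=q=m$ and $n\le m$. There are unitary characters $\psi_1,\psi_2$ such that
\[\pi_{a,b}(t)|_{GL(m,\bb C)}\simeq\Ind_{P_{n,m-n}}^{GL(m,\bb C)}\Bigl(\bigl(L^2(GL(n,\bb C)/U(a,b))\otimes\psi_1\bigr)\boxtimes\psi_2\Bigr).\]
\end{thm}

\subsection{Groups of tube type}
The parity condition below excludes only $\fr{sp}(r,\bb R)$ with $r$ odd.

\begin{thm}\label{thm:tube}
In Setting~\ref{set:tube} assume that $dr$ is even, and put $\epsilon=t+d(a-1)$. Then
\[\pi_{a,b}(t)|_{G'}\simeq L^2(\Omega_{a,b})\otimes(\sgn\chi)^\epsilon.\]
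\end{thm}

\section{Zuckerman's derived functor modules}

We need two realizations of $\pi_{a,b}(t)$. Both are recognized by means of the following facts, where $\rho_{\fr g}$ is half the sum of a positive system containing the roots of $\fr u$.

\begin{thm}\label{thm:VZ}
Let $\lambda$ be a unitary character of $L$ with $\langle\lambda,\alpha\rangle\ge0$ for all roots $\alpha$ of $\fr u$, and put $\kappa^0=\lambda+2\rho(\fr u\cap\fr p_{\bb C})$. Let $X$ be an irreducible $(\fr g,K)$-module with infinitesimal character $\lambda+\rho_{\fr g}$ which contains the $K$-type with highest weight $\kappa^0$.
\begin{enumerate}
\item If $X$ is unitarizable, then $X\simeq A_{\fr q}(\lambda)$ \cite[Proposition 6.1]{VZ}.
\item If the highest weight of every $K$-type of $X$ is $\kappa^0$ plus a sum of weights of $\fr u\cap\fr p_{\bb C}$, then $X\simeq A_{\fr q}(\lambda)$ \cite[Theorem 5.3]{VZ}.
\item Suppose that all $(L\cap K)$-highest weights of $S(\fr u\cap\fr p_{\bb C})\otimes\bb C_{\kappa^0}$ are dominant for $K$. Then they are the highest weights of the $K$-types of $A_{\fr q}(\lambda)$, with the same multiplicities (\cite[Theorem 5.64]{KnVo}, see \cite[\S4]{MO}).
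\end{enumerate}
\end{thm}

\subsection{Theta lifts of characters}
Let $\omega$ be the oscillator representation and $\cal S$ its space of smooth vectors. For a dual pair $(G,H)$ and a genuine unitary representation $\rho$ of $\wt H$, consider the form on $\cal S\otimes\overline\rho$ given by
\begin{equation}\label{eq:Li}
(\phi\otimes v,\phi'\otimes v')=\int_{\wt H}\langle\omega(h)\phi,\phi'\rangle\overline{\langle\rho(h)v,v'\rangle}\,dh.
\end{equation}

\begin{thm}[Li \cite{Li}]\label{thm:Li}
Let $(G,H)$ be a dual pair of type I in the stable range with $H$ the smaller member, other than $(O(2n,2n),Sp(n,\bb R))$.
\begin{enumerate}
\item The matrix coefficients define a continuous sesquilinear map $\cal S\times\cal S\to L^1(\wt H)$.
\item For irreducible $\rho$ the form \eqref{eq:Li} is non-negative and non-zero. The associated Hilbert space is an irreducible unitary representation $\Theta(\rho)$ of $\wt G$.
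\item $\Theta(\rho)$ corresponds to $\rho$ in Howe's correspondence, and $\rho\mapsto\Theta(\rho)$ is injective.
\end{enumerate}
\end{thm}

The same statements then hold for a product of two such pairs. The next result is contained in the work of Paul--Trapa \cite{PT}. We include the short verification in order to fix the parameters.

\begin{prop}\label{prop:theta}
In Setting~\ref{set:U} let $n\le p,q$. For the pair $(U(p,q),U(a,b))$ we have $\Theta(\eta_t)\simeq\pi_{a,b}(t)\otimes\det^{n/2}$.
\end{prop}

\begin{proof}
The only type of $\eta_t$ under the maximal compact subgroup has minimal degree. By \cite{How89}, $\Theta(\eta_t)$ contains the $\wt K$-type paired with it in the joint harmonics. We normalize $\omega$ as in \cite[Lemma 1.4.5]{Pau}. That lemma pairs
\[\bigl((\tfrac{p-q}2)^a;(\tfrac{q-p}2)^b\bigr)+\bigl((t+q)^a;(t+p)^b\bigr),\]
which is the weight of $\eta_t$, with
\[\bigl((\tfrac{a-b}2)^p;(\tfrac{b-a}2)^q\bigr)+\bigl((t+q)^a,0^{p-a};(t+p)^b,0^{q-b}\bigr).\]
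After twisting by $\det^{-n/2}$ the latter becomes
\[\bigl((t+q-b)^a,(-b)^{p-a};(t+p-a)^b,(-a)^{q-b}\bigr)=t\zeta+2\rho(\fr u\cap\fr p_{\bb C}).\]
By \cite{Prz}, the infinitesimal character of $\Theta(\eta_t)$ has the entries $t+\frac{p+q+n+1}2-i$ for $1\le i\le n$ and $\frac{p+q-n+1}2-j$ for $1\le j\le p+q-n$. Subtracting $\frac n2$ from every entry gives $t\zeta+\rho_{\fr g}$. Now apply Theorem~\ref{thm:VZ}(1).
\end{proof}

\subsection{Degenerate principal series}
In Setting~\ref{set:tube}, let $I(\nu,\epsilon)$ be the smooth degenerate principal series induced from the parabolic subgroup opposite to $P$. We restrict its elements to $N\simeq V$ and normalize the parameters by
\[(gf)(x)=(\sgn\chi(g))^\epsilon|\chi(g)|^{-\nu}f(g^{-1}x),\qquad g\in G'.\]
The group $N$ acts by translations. We use the following results from \cite{Joh,Sah,OZ}. The $K$-types of $I(\nu,\epsilon)$ have multiplicity one. Their highest weights are the integer sequences $\kappa_1\ge\dots\ge\kappa_r$ with all $\kappa_j\equiv\epsilon\pmod 2$. The action of $\fr p_{\bb C}$ changes a single entry by $\pm2$, and
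\begin{equation}\label{eq:wall}
\begin{aligned}
&\text{the step }\kappa_j\to\kappa_j+2\text{ vanishes if }\nu+\kappa_j-d(j-1)=0,\\
&\text{the step }\kappa_j\to\kappa_j-2\text{ vanishes if }\nu-\kappa_j-d(r-j)=0.
\end{aligned}
\end{equation}
For related identifications of constituents with derived functor modules see \cite{Sah,MT}.

\begin{prop}\label{prop:embed}
Let $dr$ be even, $\nu=t+2+d(r-1)$ and $\epsilon=t+d(a-1)$. Then $A_{\fr q}(t\zeta)$ is a submodule of $I(\nu,\epsilon)$. Its $K$-types are those with
\begin{equation}\label{eq:cone}
\kappa_a\ge t+2+d(a-1),\qquad\kappa_{a+1}\le-(t+2+d(b-1)).
\end{equation}
A condition on $\kappa_0$ or $\kappa_{r+1}$ is understood to be empty.
\end{prop}

\begin{proof}
Since $dr$ is even, both bounds in \eqref{eq:cone} are congruent to $\epsilon$ modulo $2$. By \eqref{eq:wall}, the $K$-types satisfying \eqref{eq:cone} span a submodule $X$.

The space $\fr u\cap\fr p_{\bb C}$ is the sum of two pieces. One is the holomorphic tangent space for the Peirce subalgebra of $c_1+\dots+c_a$. The other is the antiholomorphic tangent space for the Peirce subalgebra of $c_{a+1}+\dots+c_r$. Summing their weights gives
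\[\kappa^0=t\zeta+2\rho(\fr u\cap\fr p_{\bb C})=\bigl((t+2+d(a-1))^a,(-t-2-d(b-1))^b\bigr).\]
Schmid's decomposition \cite{Sch}, applied to each piece, shows that $S(\fr u\cap\fr p_{\bb C})$ is multiplicity-free with highest weights
\[\sum_{j\le a}m_j\gamma_j-\sum_{j>a}m_j\gamma_j,\qquad m_1\ge\dots\ge m_a\ge0,\quad0\le m_{a+1}\le\dots\le m_r.\]
By Theorem~\ref{thm:VZ}(3), $A_{\fr q}(t\zeta)$ and $X$ have the same $K$-types.

The infinitesimal character of $I(\nu,\epsilon)$ is that of the scalar holomorphic discrete series of weight $\nu$, which is $\pi_{r,0}(t)$. Reflections in the $\gamma_j$ conjugate the pair $(\fr q,t\zeta)$ for signature $(r,0)$ to the pair for signature $(a,b)$. So this infinitesimal character is $t\zeta+\rho_{\fr g}$. By Theorem~\ref{thm:VZ}(2), the irreducible subquotient of $X$ containing $\kappa^0$ is $A_{\fr q}(t\zeta)$. Comparing $K$-types, it is all of $X$.
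\end{proof}

\section{Proofs of the branching laws}

\subsection{Seesaw dual pairs}
We prove Theorem~\ref{thm:seesaw}. The argument is the seesaw identity of \cite[\S5.1]{MO}, with sums over representations of compact groups replaced by the integral \eqref{eq:Li}. Spectral seesaw identities of this kind go back to Howe \cite{How79}; see also \cite{GG}.

The ranges in Table~\ref{tab:seesaw} ensure that Theorem~\ref{thm:Li} applies to both $(G,H_1)$ and $(G',H_2)$. Put $\Lambda=L^2(\wt H_2/\wt H_1,\eta_t)$. By Theorem~\ref{thm:Li}(1), the form \eqref{eq:Li} is defined on $\cal S\otimes\overline\Lambda$ and is continuous in each factor. We compute it in two ways.

First, by Fubini's theorem, it is the $\mu$-integral of the forms attached to $\rho^{\oplus m(\rho)}$. So it is non-negative, and the associated Hilbert space $\Theta(\Lambda)$ embeds isometrically into $\int^\oplus\Theta(\rho)^{\oplus m(\rho)}d\mu(\rho)$. The image is stable under multiplication by $L^\infty(\mu)$, because $\Lambda$ is. Countable dense subsets of $\cal S$ and $\Lambda$ give sections that span a dense subspace in almost every fibre. Hence
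\begin{equation}\label{eq:first}
\Theta(\Lambda)\simeq\int^\oplus\Theta(\rho)^{\oplus m(\rho)}d\mu(\rho).
\end{equation}

Second, for $\alpha\in C_c^\infty(\wt H_2)$ and $\phi\in\cal S$ put
\[v_\alpha(x)=\int_{\wt H_1}\alpha(xh)\eta_t(h)\,dh,\qquad\phi_\alpha=\int_{\wt H_2}\overline{\alpha(y)}\,\omega(y^{-1})\phi\,dy.\]
The $v_\alpha$ are dense in $\Lambda$, and the $\phi_\alpha$ are dense in $\cal S$. Unfolding the inner product of $\Lambda$ gives
\begin{align*}
(\phi\otimes v_\alpha,\phi'\otimes v_{\alpha'})
&=\int_{\wt H_2}\int_{\wt H_2}\int_{\wt H_1}\langle\omega(g)\phi,\phi'\rangle\,\overline{\alpha(g^{-1}xh)\eta_t(h)}\,\alpha'(x)\,dh\,dx\,dg\\
&=\int_{\wt H_1}\langle\omega(h)\phi_\alpha,\phi'_{\alpha'}\rangle\overline{\eta_t(h)}\,dh,
\end{align*}
where we substituted $g=xhy^{-1}$. The triple integral converges absolutely. Indeed, after taking absolute values the two inner integrals form a matrix coefficient of $L^2(\wt H_2/\wt H_1)$, which is bounded in $g$.

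The last line is the form \eqref{eq:Li} for the pair $(G,H_1)$ and the character $\eta_t$. Therefore $\phi\otimes v_\alpha\mapsto\phi_\alpha$ extends to a $\wt G'$-equivariant unitary map $\Theta(\Lambda)\to\Theta(\eta_t)$. Together with \eqref{eq:first} and Proposition~\ref{prop:theta}, this gives the branching law. The remaining assertions follow from Theorem~\ref{thm:Li}.\qed

\subsection{The Schr\"odinger model}
We prove Theorem~\ref{thm:levi}. The pair $(U(m,m),U(a,b))$ is in the stable range, and $\omega$ is realized on $L^2(M_{m\times n}(\bb C))$. Up to unitary characters, $GL(m,\bb C)$ acts by normalized left translation and $H=U(a,b)$ by right translation. The group $H$ acts freely and properly on the set $M^\circ$ of matrices of rank $n$, whose complement has measure zero.

Let $\eta$ be the character of $H$ obtained from $\eta_t$ by absorbing the twist. Unfolding \eqref{eq:Li} gives
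\[(\phi,\phi')=\int_{M^\circ/H}\phi_\eta\,\overline{\phi'_\eta},\qquad\phi_\eta(x)=\int_H\phi(xh)\overline{\eta(h)}\,dh.\]
The unfolding is justified by Theorem~\ref{thm:Li}(1), applied to Schwartz functions dominating $|\phi|$ and $|\phi'|$. The $\phi_\eta$ include all smooth sections with compact support. Thus $\Theta(\eta_t)|_{GL(m,\bb C)}$ is a twist of $L^2(M^\circ/H,\eta)$.

Now $M^\circ$ is a principal $GL(n,\bb C)$-bundle over $GL(m,\bb C)/P_{n,m-n}$. So this space is unitarily induced from the representation $L^2(GL(n,\bb C)/H,\eta)$ of $P_{n,m-n}$. Finally, $\eta$ is an integral power of $\det$ and extends to $GL(n,\bb C)$ as a power of $\det/|\det|$. The theorem follows from Proposition~\ref{prop:theta}.\qed

\subsection{The Fourier transform on $V$}
We prove Theorem~\ref{thm:tube}. For a unitary representation $\pi$, let $E$ be the spectral measure of $\pi|_N$ on $V^*\simeq V$. The following lemma adapts an argument of Howe \cite{How82} for symplectic groups.

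\begin{lem}\label{lem:rank}
Let $V$ have rank $r\ge1$, and let $\pi$ be a unitary representation of a connected Lie group whose Lie algebra is the conformal algebra of $V$. Then $E(\{\Delta=0\})$ commutes with $\pi$.
\end{lem}

\begin{proof}
We use induction on $r$. By the Mautner phenomenon, a vector fixed by $\exp\bb Rc_1$ is fixed by the whole group. This settles $r=1$, and for $r>1$ it allows us to assume that $\exp\bb Rc_1$ has no fixed vectors.

Let $V=\bb Rc_1\oplus V_{1/2}\oplus V_0$ be the Peirce decomposition. The nilradical of the Heisenberg parabolic subalgebra is $\bb Rc_1\oplus V_{1/2}\oplus W$ with $W\subset\fr g'$. The conformal algebra $\fr g_0$ of $V_0$ normalizes it and centralizes $c_1$. Let $G_0$ be the simply connected group with Lie algebra $\fr g_0$. By the Stone--von Neumann theorem,
\[\pi\simeq\int^\oplus_{s\ne0}\omega_s\otimes\pi_s\]
on the semidirect product of $G_0$ and the Heisenberg group. Here $\omega_s$ is the Heisenberg--Weil representation with central character $s$, and $\pi_s$ is a unitary representation of $G_0$.

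In the Schr\"odinger model which diagonalizes $V_{1/2}$, the group $\exp W$ acts by translations and $V_0$ acts by quadratic phases. Hence the spectrum of $N$ on $\omega_s$ is the orbit $\exp W\cdot sc_1$. The dual action of $\exp W$ fixes $V_0$ pointwise and preserves $\Delta$. So the spectral parameter of $N$ on $\omega_s\otimes\pi_s$ is $\xi=\exp(w)(sc_1+\xi_0)$, where $\xi_0\in V_0$ is the spectral parameter of $\pi_s$. It satisfies $\Delta(\xi)=s\Delta_0(\xi_0)$, where $\Delta_0$ is the determinant of $V_0$. Therefore
\[E(\{\Delta=0\})=\int^\oplus1\otimes E_{\pi_s}(\{\Delta_0=0\}).\]
By induction this commutes with $G_0$. It also commutes with the connected subgroup with Lie algebra $\fr g'+V$. These two Lie algebras generate $\fr g$.
\end{proof}

Let $(\pi,\cal H)=\pi_{a,b}(t)$. By Proposition~\ref{prop:embed} and the Casselman--Wallach theorem, $\cal H^\infty$ embeds continuously into $I(\nu,\epsilon)$. Every $f\in I(\nu,\epsilon)$ is bounded by a constant multiple of $\Delta(e+x^2)^{-\nu/2}$, with constant given by its supremum norm on $K$. This majorant is integrable, because $\nu\ge2\dim V/r$ and $\Delta(e+x^2)^{-\dim V/r}dx$ is the $K$-invariant measure on the Shilov boundary. Hence the Fourier transform $f\mapsto\hat f$ is an injective continuous map $\cal H^\infty\to C_0(V)$. For a Schwartz function $\phi$ on $N$ we have
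\[\pi(\phi)=\int\hat\phi\,dE,\qquad\widehat{\pi(\phi)f}=\hat\phi\hat f.\]

\subsubsection{The singular set}
By Lemma~\ref{lem:rank}, $E(\{\Delta=0\})$ is $0$ or $1$. In the second case $\Delta(\partial)$ annihilates $\cal H^\infty$. Then $\Delta\hat f=0$ for all $f\in\cal H^\infty$, which is impossible since $\hat f$ is continuous and $f\mapsto\hat f$ is injective. So $\cal H$ is the sum of the spaces $E(\cal O)\cal H$ over the open orbits $\cal O$.

\subsubsection{An open orbit}\label{sss:open}
Suppose that $E(\cal O)\ne0$. Let $\cal D$ be the span of the vectors $\pi(\phi)f$ with $f\in\cal H^\infty$ and $\hat\phi\in C_c^\infty(\cal O)$. It lies in $\cal H^\infty$ and is dense in $E(\cal O)\cal H$. Each $\hat f$ is smooth on $\cal O$, since $f$ is a smooth vector and $G'$ is transitive on $\cal O$. Thus $\widehat{\cal D}$ is a non-zero $G'$-stable ideal of $C_c^\infty(\cal O)$. It has no common zero, so $\widehat{\cal D}=C_c^\infty(\cal O)$.

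Transport the inner product and $E$ to $C_c^\infty(\cal O)$. For $w=1$ near the supports of $u$ and $u'$ we have
\[\langle u,u'\rangle=\int u\overline{u'}\,d\langle Ew,w\rangle.\]
So the inner product is that of a positive Radon measure on $\cal O$. An element $g\in G'$ acts by
\[u(\xi)\mapsto(\sgn\chi(g))^\epsilon|\chi(g)|^{2\dim V/r-\nu}u(g^*\xi).\]
Since this action is unitary, the measure is relatively invariant. The map $\xi\mapsto\xi^{-1}$ intertwines the dual action on $\cal O$ with the usual one. We conclude that
\[E(\cal O)\cal H\simeq L^2(\cal O)\otimes(\sgn\chi)^\epsilon.\]

\subsubsection{The signature}
It remains to show that $\cal O=\Omega_{a,b}$. We use the relation between $K$-types and singular directions found in \cite{KV2}. Let $\xi=\sum\xi_jc_j\in\cal O$ with $\xi_1\ge\dots\ge\xi_r$. Choose $\phi\ne0$ with $\hat\phi\in C_c^\infty(V)$ and put
\[f_T(x)=T^{\dim V/4}e^{\sqrt{-1}\,T(\xi,x)}\phi(T^{1/2}x).\]
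The support of $\hat f_T$ lies within $O(T^{1/2})$ of $T\xi$. By \ref{sss:open}, $f_T\in\cal H^\infty$ for large $T$.

Let $\|\cdot\|_K$ be the $K$-invariant $L^2$-norm on $I(\nu,\epsilon)$. On $V$ it is given by a weight of polynomial growth, so $\|f_T\|_K$ has a non-zero limit. The Lie algebra $\fr k$ acts by first order differential operators with polynomial coefficients. The cotangent space at $0$ embeds in $\fr k^*$, and this identifies $\xi$ with a fixed non-zero real multiple of the weight $(\xi_1,\dots,\xi_r)$. We normalize the pairing in the Fourier transform so that the multiple is $1$. A change of sign is harmless, since $\Omega_{a,b}\simeq\Omega_{b,a}$ as $G'$-spaces.

For $D\in U(\fr k_{\bb C})^K$ of order $k$ with symbol $\sigma_D$, differentiation gives
\[\|T^{-k}Df_T-\sigma_D(\xi)f_T\|_K\to0\qquad(T\to\infty).\]
Apply this to the Casimir element and to finitely many $D$ whose symbols generate $S(\fr k_{\bb C})^K$. These operators act by scalars on the mutually orthogonal $K$-types. So there are $K$-types $\kappa(T)$ of $\pi$ on which each $T^{-k}D$ acts by a scalar tending to $\sigma_D(\xi)$. The Casimir element shows that $\kappa(T)=O(T)$. Invariant polynomials separate dominant weights, so $\kappa(T)/T\to(\xi_1,\dots,\xi_r)$. Now \eqref{eq:cone} gives $\xi_a\ge0\ge\xi_{a+1}$. Hence $\cal O=\Omega_{a,b}$, and Theorem~\ref{thm:tube} is proved.\qed

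\section{Multiplicities and Kobayashi's conjecture}\label{sec:mult}

\subsection{Symmetric spaces}
Let $X=H/H^\circ$ be a reductive symmetric space, with $H$ in Harish-Chandra's class and $H^\circ$ open in the fixed point group of an involution $\sigma$ commuting with $\theta$. Let $\fr a$ be a maximal abelian subspace of $\fr h^{-\theta}\cap\fr h^{-\sigma}$. Let $\cal W$ be the Weyl group of the roots of $\fr a$ in $\fr h$, and let $\cal W^\circ$ be the subgroup realized in $(H^\circ)^\theta$.

For a $\sigma\theta$-stable parabolic subgroup $Q\supset\exp\fr a$ write $Q=M_QA_QN_Q$, where $A_Q$ is the part of $\exp\fr a$ that is central in the Levi factor. The open $Q$-orbits on $X$ are parametrized by $v\in\cal W_Q\backslash\cal W/\cal W^\circ$, where $\cal W_Q$ centralizes $A_Q$. Put $X_{Q,v}=M_Q/(M_Q\cap vH^\circ v^{-1})$. We write $L^2_d$ for the discrete part of an $L^2$-space.

\begin{thm}[Delorme \cite{Del}, van den Ban--Schlichtkrull \cite{BS}]\label{thm:Pl}
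The space $L^2(X)$ is a sum of mutually disjoint series indexed by the association classes of $Q$. The series for $Q$ is a direct integral of the representations $\Ind_Q^H(\delta\otimes\psi)$, where $\psi$ runs through the unitary characters of $A_Q$, with respect to Lebesgue measure. For almost every $\psi$ this representation is irreducible, and its multiplicity in $L^2(X)$ equals the multiplicity of $\delta$ in $\bigoplus_vL^2_d(X_{Q,v})$.
\end{thm}

We also use three facts about discrete series.
\begin{itemize}
\item $L^2_d(X)\ne0$ if and only if $X$ and $H^\theta/(H^\circ)^\theta$ have the same rank \cite{OM}.
\item The discrete spectrum of $SO_0(1,d+1)/SO_0(1,d)$ is multiplicity-free \cite{Far,Bie}.
\item The discrete spectrum of $U(p,q)/(U(p_1,q_1)\times U(p_2,q_2))$ is multiplicity-free \cite{Bie}.
\end{itemize}

\begin{prop}\label{prop:cone}
Let $a+b=r$. There are non-zero, multiplicity-free, mutually disjoint representations $\cal L_k$ such that
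\[L^2(\Omega_{a,b})\simeq\bigoplus_{k=0}^{\min(a,b)}\cal L_k^{\oplus\binom{r-2k}{a-k}}.\]
\end{prop}

\begin{proof}
Here $\cal W=\fr S_r$ and $\cal W^\circ=\fr S_a\times\fr S_b$. The association class of $Q$ is given by a partition $r=r_1+\dots+r_s$. The open $Q$-orbits correspond to sequences of signatures $(a_i,b_i)$ with $a_i+b_i=r_i$ and $\sum a_i=a$. The space $X_{Q,v}$ is the product of the hypersurfaces $\{|\Delta|=1\}\subset\Omega_{a_i,b_i}$ in the Peirce subalgebras of ranks $r_i$.

Such a hypersurface has rank $r_i-1$. Its compact symmetric subspace is the manifold of idempotents of rank $a_i$, which has rank $\min(a_i,b_i)$. So it has discrete series only if $(a_i,b_i)$ is $(1,0)$, $(0,1)$ or $(1,1)$. In the first two cases it is a point, and in the third it is $SO_0(1,d+1)/SO_0(1,d)$.

Thus only the partitions with $k$ parts equal to $2$ and $r-2k$ parts equal to $1$ contribute. For each of them $\binom{r-2k}{a-k}$ orbits contribute. All of these give the same $M_Q$-space, a product of $k$ hyperboloids, whose discrete spectrum is non-zero and multiplicity-free. Now apply Theorem~\ref{thm:Pl}.
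\end{proof}

\begin{prop}\label{prop:grass}
Let $X=U(2a,2b)/U(a,b)^2$ and $c=\min(a,b)$. Then $\mathbf m(L^2(X))=\binom{2c}{c}$, and $L^2_d(X)$ is non-zero and multiplicity-free.
\end{prop}

\begin{proof}
The space $\fr a$ has dimension $2c$, and $\cal W$ is the group of signed permutations of $2c$ letters. The subgroup $\cal W^\circ$ is the restricted Weyl group of $\fr h^{\sigma\theta}\simeq\fr u(a,b)\oplus\fr u(b,a)$. Hence
\[|\cal W/\cal W^\circ|=\frac{2^{2c}(2c)!}{(2^cc!)^2}=\binom{2c}{c}.\]
For minimal $Q$ the spaces $X_{Q,v}$ are compact, and each $L^2(X_{Q,v})$ contains the trivial representation once. This gives $\mathbf m(L^2(X))\ge\binom{2c}c$.

In general $X_{Q,v}$ is a product of hypersurfaces $\{|\det|=1\}$ in spaces of Hermitian matrices of fixed signature, and one space $U(p,q)/(U(p_1,q_1)\times U(p_2,q_2))$. Its discrete spectrum is multiplicity-free, by the facts above and the proof of Proposition~\ref{prop:cone}. There are at most $|\cal W/\cal W^\circ|$ open $Q$-orbits, which gives the opposite inequality. Finally, $X$ and its compact symmetric subspace both have rank $a+b$.
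\end{proof}

\subsection{The conjecture}

\begin{thm}\label{thm:main}
The following hold for every $t\ge0$.
\begin{enumerate}
\item For $G=U(m,m)$, $G'=GL(m,\bb C)$ and $a+b\le m$, the multiplicities in $\pi_{a,b}(t)|_{G'}$ are the numbers $\binom{a+b-2k}{a-k}$ with $0\le k\le\min(a,b)$.
\item The same is true for the pairs $(G,G')$ of Setting~\ref{set:tube} with $dr$ even and $a+b=r$.
\item For $U(p,q)$ with $2(a+b)\le p,q$ and $c=\min(a,b)$, we have
\[\mathbf m\bigl(\pi_{a,b}(t)\otimes\pi_{a,b}(t)\bigr)=\binom{2c}{c}.\]
The discrete part of this tensor product is non-zero and multiplicity-free.
\item For $G=U(p,q)$ and $G'=U(p_1,q_1)\times U(p_2,q_2)$ with $a+b\le p_1,q_1,p_2,q_2$, the restriction $\pi_{a,b}(t)|_{G'}$ is multiplicity-free.
\end{enumerate}
In particular, in cases (1)--(3) Conjecture~\ref{conj} fails whenever $ab\ne0$, and in case (4) it holds.
\end{thm}

\begin{proof}
(1) By the classification of the unitary dual of $GL(n,\bb C)$ \cite{Vog,Tad}, the map $\rho\mapsto\Ind_{P_{n,m-n}}^{GL(m,\bb C)}(\rho\boxtimes\psi_2)$ takes irreducible unitary representations to irreducible ones and is injective. The space $GL(n,\bb C)/U(a,b)$ is $\Omega_{a,b}$ for the Jordan algebra of Hermitian matrices. So the claim follows from Theorem~\ref{thm:levi} and Proposition~\ref{prop:cone}.

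(2) Combine Theorem~\ref{thm:tube} with Proposition~\ref{prop:cone}.

(3) In the last row of Table~\ref{tab:seesaw}, $\eta_t$ is the restriction of the character $\det^{t+(p+q)/2}$ of $\wt H_2$. So $L^2(\wt H_2/\wt H_1,\eta_t)$ is a twist of $L^2(U(2a,2b)/U(a,b)^2)$. Apply Theorem~\ref{thm:seesaw} and Proposition~\ref{prop:grass}.

(4) In the first row of Table~\ref{tab:seesaw}, $H_1$ is the diagonal of $H_2$. By the Plancherel theorem for the group, $L^2(\wt H_2/\wt H_1,\eta_t)$ is a direct integral of the pairwise inequivalent representations $\rho\boxtimes(\overline\rho\otimes\eta_t)$, each occurring once. Apply Theorem~\ref{thm:seesaw}.
\end{proof}

For example, the largest multiplicity is $2$ for $Sp(2,\bb R)\downarrow GL(2,\bb R)$ with $L=U(1,1)$, and it is $3$ for $E_{7(-25)}$ with $\fr l=\fr e_{6(-14)}\oplus\fr{so}(2)$. For $Sp(2a,\bb R)\downarrow GL(2a,\bb R)$ with $L=U(a,a)$ it is $\binom{2a}{a}$.

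\begin{rem}
We have not computed the multiplicities in rows two to five of Table~\ref{tab:seesaw}. There Theorem~\ref{thm:seesaw} reduces the question to a non-trivial line bundle, which Theorem~\ref{thm:Pl} does not cover. In Theorem~\ref{thm:main} all multiplicities greater than one occur in the continuous spectrum. We do not know whether Conjecture~\ref{conj} holds in general for the discrete spectrum alone.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BS} E. P. van den Ban, H. Schlichtkrull, The Plancherel decomposition for a reductive symmetric space II, Invent. Math. 161 (2005).
\bibitem{Bie} F. Bien, $\cal D$-modules and spherical representations, Math. Notes 39, Princeton Univ. Press, 1990.
\bibitem{Del} P. Delorme, Formule de Plancherel pour les espaces sym\'etriques r\'eductifs, Ann. of Math. 147 (1998).
\bibitem{Far} J. Faraut, Distributions sph\'eriques sur les espaces hyperboliques, J. Math. Pures Appl. 58 (1979).
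\bibitem{FK} J. Faraut, A. Kor\'anyi, Analysis on symmetric cones, Oxford Univ. Press, 1994.
\bibitem{GG} W. T. Gan, R. Gomez, A conjecture of Sakellaridis--Venkatesh on the unitary spectrum of spherical varieties, Progr. Math. 257 (2014).
\bibitem{How79} R. Howe, On some results of Strichartz and of Rallis and Schiffman, J. Funct. Anal. 32 (1979).
\bibitem{How82} R. Howe, On a notion of rank for unitary representations of the classical groups, in Harmonic analysis and group representations, Liguori, 1982.
\bibitem{How89} R. Howe, Transcending classical invariant theory, J. Amer. Math. Soc. 2 (1989).
\bibitem{Joh} K. D. Johnson, Degenerate principal series on tube type domains, Contemp. Math. 138 (1992).
\bibitem{KV1} M. Kashiwara, M. Vergne, Functions on the Shilov boundary of the generalized half plane, Lecture Notes in Math. 728 (1979).
\bibitem{KV2} M. Kashiwara, M. Vergne, $K$-types and singular spectrum, Lecture Notes in Math. 728 (1979).
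\bibitem{Kit} M. Kitagawa, Uniformly bounded multiplicities, polynomial identities and coisotropic actions, arXiv preprint, 2021.
\bibitem{KnVo} A. W. Knapp, D. A. Vogan, Cohomological induction and unitary representations, Princeton Univ. Press, 1995.
\bibitem{Kob08} T. Kobayashi, Multiplicity-free theorems of the restrictions of unitary highest weight modules with respect to reductive symmetric pairs, Progr. Math. 255 (2008).
\bibitem{Kob11} T. Kobayashi, Branching problems of Zuckerman derived functor modules, Contemp. Math. 557 (2011); arXiv:1104.4399.
\bibitem{Li} J.-S. Li, Singular unitary representations of classical groups, Invent. Math. 97 (1989).
\bibitem{MT} H. Matumoto, P. Trapa, Derived functor modules arising as large irreducible constituents of degenerate principal series, Compos. Math. 143 (2007).
\bibitem{MO} J. M\"ollers, Y. Oshima, Discrete branching laws for minimal holomorphic representations, arXiv preprint, 2014.
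\bibitem{Muk} N. Mukunda, Unitary representations of the homogeneous Lorentz group in an $O(2,1)$ basis, J. Math. Phys. 9 (1968).
\bibitem{OZ} B. \O rsted, G. Zhang, Generalized principal series representations and tube domains, Duke Math. J. 78 (1995).
\bibitem{OM} T. Oshima, T. Matsuki, A description of discrete series for semisimple symmetric spaces, Adv. Stud. Pure Math. 4 (1984).
\bibitem{Pau} A. Paul, Howe correspondence for real unitary groups, J. Funct. Anal. 159 (1998).
\bibitem{PT} A. Paul, P. Trapa, One-dimensional representations of $U(p,q)$ and the Howe correspondence, J. Funct. Anal. 195 (2002).
\bibitem{Prz} T. Przebinda, The duality correspondence of infinitesimal characters, Colloq. Math. 70 (1996).
\bibitem{RV} H. Rossi, M. Vergne, Analytic continuation of the holomorphic discrete series of a semi-simple Lie group, Acta Math. 136 (1976).
\bibitem{Sah} S. Sahi, Unitary representations on the Shilov boundary of a symmetric tube domain, Contemp. Math. 145 (1993).
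\bibitem{Sch} W. Schmid, Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen, Invent. Math. 9 (1969).
\bibitem{Tad} M. Tadi\'c, $GL(n,\bb C)^\wedge$ and $GL(n,\bb R)^\wedge$, Contemp. Math. 489 (2009).
\bibitem{Vog} D. A. Vogan, The unitary dual of $GL(n)$ over an archimedean field, Invent. Math. 83 (1986).
\bibitem{VZ} D. A. Vogan, G. J. Zuckerman, Unitary representations with non-zero cohomology, Compos. Math. 53 (1984).
\end{thebibliography}

\end{document}
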